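\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\font\cyr=wncyr10
\newcommand{\sha}{\mbox{\cyr X}}
\newcommand{\bfk}{\mathbf k}
\newcommand{\ee}{\mathbf e}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\LQ}{\mathrm{LWCQSym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

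\title[Rota--Baxter algebras and $q$-specializations]{Rota--Baxter algebras and faithful $q$-specializations of left weak composition quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Yu and Zhao realized the free commutative nonunitary Rota--Baxter algebra on one generator by left weak composition quasi-symmetric functions in infinitely many independent variables. We prove that, in characteristic zero, this algebra stays free when its variables are replaced by the rational functions $cq^n/(1-cq^n)$, $n\geq1$, of a single variable $q$. Here $c$ is any nonzero constant with $c^2\neq1$ and $c^3\neq1$. The same holds for the unitary algebra. Freeness fails for $c=0,\pm1$, so that only the primitive cube roots of unity are left undecided. In particular, twisting the $q$-multiple zeta values by such a constant removes all their relations except the quasi-shuffle relations. The proof rests on a modular transformation formula for a noncommutative generating series. We also determine, over any field, all algebras of power series that generate a free Rota--Baxter algebra under the Jackson operator.
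\end{abstract}

\subjclass[2020]{05E05, 17B38, 11M32, 39A13}
\keywords{Rota--Baxter algebras, quasi-symmetric functions, left weak compositions, $q$-multiple zeta values, Jackson integral, modular transformation}

\maketitle
\tableofcontents

\section{Introduction}

Rota~\cite{Ro1} constructed free commutative Rota--Baxter algebras by applying the partial sum operator to sequences of independent variables. Symmetric functions arise at once in this construction, and he later proposed that Rota--Baxter algebras are the proper setting for their generalizations~\cite{Ro2}.

Guo, Yu and Zhao~\cite{GYZ} gave this proposal a precise form. They identified the free commutative nonunitary Rota--Baxter algebra of weight $1$ on one generator with the algebra $\overline{\LQ}$ spanned by the series
\begin{equation}\label{eq:Mbar}
\overline M_{(\alpha_0,\dots,\alpha_m)}=x_0^{\alpha_0}\sum_{1\leq n_1<\dots<n_m}x_{n_1}^{\alpha_1}\cdots x_{n_m}^{\alpha_m},\qquad \alpha_i\geq0,\quad\alpha_m\geq1.
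\end{equation}
The unitary algebra was then realized by Guo, Thibon and Yu~\cite{GTY} using series with semigroup exponents, and by Guo, Yu and Zhang~\cite{Ren} using ordinary power series and one more variable $t$.

All these realizations rely on infinitely many independent variables $x_n$. In the application to $q$-multiple zeta values ($q$-MZVs) in~\cite{GYZ}, the variables become, up to normalization, the rational functions $q^n/(1-q^n)$, and freeness is lost because of the duality relations. The relations created by this specialization remain under active study~\cite{Hi,HMW}.

In this paper we show that this loss is exceptional. Let $c$ be an element of a field $\bfk$ of characteristic zero, and make the substitution
\begin{equation}\label{eq:ev}
\ev_c:\ (x_0,x_1,x_2,\dots)\longmapsto\Big(\frac{cq}{1-cq},\ \frac{cq^2}{1-cq^2},\ \frac{cq^3}{1-cq^3},\ \dots\Big).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that \emph{if $c\neq0$, $c^2\neq1$ and $c^3\neq1$, then the image of $\overline{\LQ}$ in $\bfk[[q]]$ is still the free nonunitary Rota--Baxter algebra}, and that the same is true of the unitary algebra. This strengthens the freeness theorems of~\cite{GYZ} and~\cite{Ren}. It is not a formal consequence of them, since any two of the new variables are algebraically dependent. The conclusion is false for $c=0,\pm1$. Hence over $\QQ$ or $\RR$ the specialization is faithful if and only if $c\neq0,\pm1$. Over a general field, we have not been able to decide the case where $c$ is a primitive cube root of unity.

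As a first step we replace $c$ by a second variable $z$, so that the Rota--Baxter operator becomes the Jackson operator. Here any characteristic and any number of generators can be allowed. We show in Theorem~\ref{thm:jackson} that a subalgebra of $z\bfk[[z]]$ generates a free Rota--Baxter algebra exactly when it contains no nonzero polynomial. One consequence is a two-variable strengthening of the theorem of~\cite{GYZ} over every commutative ring.

The closest earlier independence results that we know are those of Bouillot~\cite{Bo} for Hurwitz multizeta functions and of Ablinger and Schneider~\cite{AS} for harmonic sums. They concern functions of a variable in which a difference equation holds, and our first step uses a standard argument of the same kind. That argument is not available once $z$ is fixed. We use instead a transformation formula under $\tau\mapsto-1/\tau$, where $q=e^{2\pi i\tau}$. It is a noncommutative version of the product formula for the double sine function, or quantum dilogarithm, of Shintani~\cite{Sh} and Faddeev~\cite{Fa}. Related factorizations and integrals occur in the work of Garoufalidis and Wheeler~\cite{GW}, Kato and Takeyama~\cite{KT} and Goncharov~\cite{Go}. Modular transformations have recently been applied to multiple Eisenstein series by Bachmann and Kanno~\cite{BK} and by J.~Yu~\cite{Yu}. For roots of unity we borrow two more ideas: the comparison of two lateral sums from the theory of resurgence, and induction on the depth as in Deligne's work on cyclotomic multiple zeta values~\cite{De}.

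Section~\ref{sec:back} recalls the free Rota--Baxter algebras and their known realizations. Section~\ref{sec:jackson} treats the Jackson operator, and Section~\ref{sec:mod} establishes the transformation formula. In Section~\ref{sec:main} we prove the main theorem and apply it to twisted $q$-MZVs.

\smallskip
{\bf Convention.} Rota--Baxter algebras are commutative and of weight $1$, over a commutative unitary ring $\bfk$. We write $\HH$ for the upper half-plane and put
\[
f(z)=\frac z{1-z},\qquad \ee(y)=e^{2\pi iy},\qquad X_+=\max(X,0).
\]

\section{Background}\label{sec:back}

In this section we fix notation and state the known results that will be strengthened.

\subsection{Free Rota--Baxter algebras and LWC quasi-symmetric functions}

A {\bf Rota--Baxter algebra} is an algebra with a linear operator $P$ such that
\[
P(a)P(b)=P(aP(b))+P(P(a)b)+P(ab).
\]
Let $A$ be a commutative nonunitary algebra and let $\tilde A=\bfk\oplus A$. By Guo and Keigher~\cite{GK1,GK2}, the free unitary Rota--Baxter algebra on $\tilde A$ and the free nonunitary one on $A$ are
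\[
\sha(\tilde A)=\bigoplus_{m\geq0}\tilde A^{\otimes(m+1)}\quad\supseteq\quad\sha(A)^0=\bigoplus_{m\geq0}\tilde A^{\otimes m}\otimes A.
\]
The product multiplies the first tensor factors and takes the quasi-shuffle product $*$ of the remaining ones. The operator is $P(\mathfrak a)=1\otimes\mathfrak a$. For $A=x\bfk[x]$ we write $\sha(x)$ and $\sha(x)^0$.

A {\bf weak composition} is a finite, possibly empty, sequence $\alpha=(\alpha_1,\dots,\alpha_m)$ of nonnegative integers. It is a {\bf left weak composition} (LWC) if it does not end in $0$. In that case we put
\[
M_\alpha=\sum_{1\leq n_1<\dots<n_m}x_{n_1}^{\alpha_1}\cdots x_{n_m}^{\alpha_m},\qquad M_\emptyset=1.
\]
These series span an algebra $\LQ$, and the series in Eq.~\eqref{eq:Mbar} span $\overline{\LQ}$.

\begin{theorem}[{\cite[Theorem 3.9]{GYZ}}]\label{thm:GYZ}
The map $\varphi:\sha(x)^0\to\overline{\LQ}$ sending $x^{\alpha_0}\otimes\dots\otimes x^{\alpha_m}$ to $\overline M_{(\alpha_0,\dots,\alpha_m)}$ is an algebra isomorphism. Thus $\overline{\LQ}$, with the operator $P_Q(\overline M_\alpha)=\overline M_{(0,\alpha)}$, is the free nonunitary Rota--Baxter algebra on one generator.
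\end{theorem}

\subsection{The unitary case}

Suppose that $\QQ\subseteq\bfk$. For $\alpha=(0^{i_1},s_1,\dots,0^{i_k},s_k,0^{i})$ with all $s_j\geq1$, put $n_0=0$ and
\begin{equation}\label{eq:Mt}
M_\alpha(t)=\sum_{1\leq n_1<\dots<n_k}\binom{t-n_k}{i}\prod_{j=1}^k\binom{n_j-n_{j-1}-1}{i_j}x_{n_j}^{s_j}.
\end{equation}
Then $M_{(0)}(t)=t$, and $M_\alpha(t)=M_\alpha$ if $\alpha$ is left weak. When $t$ is a positive integer and $x_n=0$ for $n>t$, Eq.~\eqref{eq:Mt} is the finite nested sum in $x_1,\dots,x_t$ with exponents $\alpha$. Finite nested sums multiply by the quasi-shuffle rule. Hence so do the $M_\alpha(t)$, whose coefficients are polynomials in $t$. Therefore $\varphi$ extends to an algebra homomorphism
\[
\varphi:\sha(x)\to\bfk[[x_0,x_1,\dots]][t],\qquad x^{\alpha_0}\otimes\dots\otimes x^{\alpha_m}\mapsto x_0^{\alpha_0}M_{(\alpha_1,\dots,\alpha_m)}(t).
\]
Up to the choice of the variable $t$, this is the realization of $\sha(x)$ obtained in~\cite{Ren}.

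\section{Free Rota--Baxter algebras and the Jackson operator}\label{sec:jackson}

In this section we pass from infinitely many variables to two. Let $\bfk$ be a field and $C=\bfk(q)$. The {\bf Jackson operator} on $zC[[z]]$ is defined termwise by
\[
J(z^m)=\frac{q^m}{1-q^m}z^m,\qquad\text{that is,}\qquad (J\phi)(z)=\sum_{n\geq1}\phi(q^nz).
\]
It is a Rota--Baxter operator. If $E$ denotes the automorphism $\phi(z)\mapsto\phi(z/q)$ of $C((z))$, then $EJ\phi=J\phi+\phi$. The fixed field of $E$ is $C$.

For $n\in\ZZ$, let $K_n\subseteq C((z))$ be the field generated by $C$ and $\bfk((q^nz))$, so that $EK_n=K_{n-1}$. Let $K$ be the compositum of all the $K_n$, and define $K_{>n}$ and $K_{\leq n}$ in the same way.

\begin{lemma}\label{lem:summable}
Let $A\subseteq z\bfk[[z]]$ be a subalgebra with $A\cap\bfk[z]=0$, and let $u$ be a $C$-linear combination of elements of $\tilde A$. If $u=r-Er$ for some $r\in K$, then $u=0$.
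\end{lemma}

\begin{proof}
Every element of $K_{>0}$ is a quotient of two elements of $\bfk[z][[q]]\cap\bfk[q][[z]]$. By comparing coefficients of powers of $q$, we see that elements of $\bfk[[z]]$ which are linearly independent over $\bfk(z)$ remain so over $K_{>0}$. Thus $\bfk((z))$ and $K_{>0}$ are linearly disjoint over $\bfk(z)$. It follows that $K_0$ and $K_{>0}$ are linearly disjoint over $C(z)$, and then so are $K_n$ and $K_{>n}$ for every $n$. Hence $K_{-m}\otimes\dots\otimes K_0\otimes K_{>0}$, formed over $C(z)$, embeds in $K$ for every $m$. This gives $K_{\leq0}\cap K_{>0}=C(z)$.

For large $n$, the identities
\[
r=u+Eu+\dots+E^{n-1}u+E^nr,\qquad r=E^{-n}r-E^{-1}u-\dots-E^{-n}u
\]
show that $r\in K_{\leq0}\cap K_{>0}$. So $r$ and $u$ lie in $C(z)$. Write $u=\sum c_iu_i$ with $u_i\in\tilde A$ and with $c_i\in C$ linearly independent over $\bfk$. Since $\bfk((z))$ and $C(z)$ are linearly disjoint over $\bfk(z)$, each $u_i$ lies in $\bfk(z)$. Therefore the finite poles of $u$ are algebraic over $\bfk$.

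Suppose that $r$ has a pole $p\neq0,\infty$. Let $j_1$ and $j_2$ be the least and greatest $j$ for which $q^jp$ is a pole of $r$. Then $q^{j_1}p$ and $q^{j_2+1}p$ are poles of $u$, and their ratio is transcendental over $\bfk$. This is impossible, so $r$ is a Laurent polynomial. Then $u\in zC[z]$, and each $u_i$ lies in $A\cap\bfk[z]=0$.
\end{proof}

\begin{theorem}\label{thm:jackson}
Let $\bfk$ be a field and let $A\subseteq z\bfk[[z]]$ be a subalgebra. The Rota--Baxter homomorphism
\[
\sha(A)^0\to(zC[[z]],J),\qquad a_0\otimes\dots\otimes a_m\mapsto a_0J(a_1J(\cdots J(a_m)\cdots)),
\]
is injective if and only if $A$ contains no nonzero polynomial.
\end{theorem}

\begin{proof}
Let $0\neq a\in A\cap\bfk[z]$. Then $a$, $J(a)$ and $J(aJ(a))$ lie in $\bfk(q,z)$, so they satisfy a nontrivial polynomial relation over $\bfk$. Setting $z=0$ shows that it has no constant term. The corresponding elements of $\sha(a\bfk[a])^0\cong\sha(x)^0$ satisfy no such relation, because $\varphi$ sends them to $x_0$, $M_{(1)}$ and $M_{(1,1)}$. So the map is not injective.

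Now let $A\cap\bfk[z]=0$. Let $\mathcal B$ consist of $1$ and a basis of $A$. For words over $\mathcal B$ that do not end in $1$, define $L_\emptyset=1$ and $L_{bw}=J(bL_w)$. It suffices to show that the $L_w$ are linearly independent over $K$.

Suppose not. Choose a nontrivial relation $\sum r_wL_w=0$ over $K$ in which the maximal length $m\geq1$ of a word is least and, subject to this, the number of words of length $m$ is least. Scale it so that $r_{w_0}=1$ for some $w_0$ of length $m$. Since $EL_{bw}=L_{bw}+bL_w$, applying $E-1$ gives
\[
\sum_w\Big(Er_w-r_w+\sum_{b\in\mathcal B}b\,Er_{bw}\Big)L_w=0,
\]
where absent coefficients are read as $0$. This relation has fewer words of length $m$, so it is trivial. Hence $r_w\in C$ for all $w$ of length $m$. If $w$ is $w_0$ with its first letter removed, we obtain $\sum_br_{bw}b=r_w-Er_w$. The left side is nonzero, which contradicts Lemma~\ref{lem:summable}.
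\end{proof}

For example, any family in $z\bfk[[z]]$ that is algebraically independent over $\bfk(z)$ is a family of free Rota--Baxter generators. For one generator, a rational function is enough.

\begin{coro}\label{cor:two}
Over any commutative ring $\bfk$, the substitution $x_n\mapsto f(q^nz)$, $n\geq0$, embeds $\overline{\LQ}$ in $\bfk[[q,z]]$ and turns $P_Q$ into $J$. If $\QQ\subseteq\bfk$, then the images of the $M_\alpha(t)$, for all weak compositions $\alpha$, are linearly independent over $\bfk$.
\end{coro}

\begin{proof}
The image of $\overline M_{(\alpha_0,\dots,\alpha_m)}$ is $f^{\alpha_0}J(f^{\alpha_1}J(\cdots J(f^{\alpha_m})\cdots))$. Every nonzero element of $f\bfk[f]$ has a pole at $z=1$, so these images are linearly independent over every field by Theorem~\ref{thm:jackson}. They have integer coefficients. For any finite set of them, the maximal minors of the coefficient matrix therefore generate the unit ideal of $\ZZ$. This gives independence over every commutative ring.

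If $\alpha$ ends in exactly $i$ zeros, then $\alpha*(0)$ equals $(i+1)(\alpha,0)$ plus terms ending in at most $i$ zeros. So when $\QQ\subseteq\bfk$, every linear combination of weak compositions is a $*$-polynomial in $(0)$ whose coefficients are combinations of left weak compositions. The image of $(0)$ is the variable $t$, and the images of the coefficients do not involve $t$. The second claim now follows from the first, since $M_\alpha$ has no constant term for $\alpha\neq\emptyset$.
\end{proof}

\section{A modular transformation formula}\label{sec:mod}

In this section we work over $\CC$. We collect the series of Corollary~\ref{cor:two} in one generating series and find its behavior under $\tau\mapsto-1/\tau$.

\subsection{The generating series}

Fix $d,r\geq1$. Let $\cN$ be the quotient of the free associative algebra $\CC\langle b_0,\dots,b_d\rangle$ by the words of length greater than $r$. The {\bf coordinates} of an element of $\cN$ are its coefficients in the basis of words. The {\bf depth} of a word is its number of letters other than $b_0$, and $\cN=\bigoplus_k\cN_k$ is the grading by depth.

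Put $g=1+b_0$. Then $g^t=\exp(t\log g)$ is a polynomial in $t$ whose coefficients span $\cN_0$. Define $G(z)=g+\sum_{s=1}^df(z)^sb_s$ and
\begin{equation}\label{eq:Z}
Z(z,q)=\lim_{n\to\infty}G(z)G(qz)\cdots G(q^{n-1}z)g^{-n}=\prod_{n\geq0}\Big(1+\sum_{s=1}^df(q^nz)^sg^nb_sg^{-n-1}\Big),
\end{equation}
with the factors ordered from left to right. For $|q|<1$ the product is meromorphic, and it is holomorphic wherever no $q^nz$ equals $1$. It satisfies
\begin{equation}\label{eq:Zshift}
Z(z,q)=G(z)Z(qz,q)g^{-1}.
\end{equation}
Expanding the product and comparing with Eq.~\eqref{eq:Mt}, we find
\begin{equation}\label{eq:gen}
Z(qz,q)g^t=\sum_\alpha M_\alpha(t)\big|_{x_n=f(q^nz)}\ b_{\alpha_1}\cdots b_{\alpha_m},
\end{equation}
where $\alpha$ runs over the weak compositions of length $m\leq r$ with entries at most $d$.

\subsection{A summation operator}

Fix $\kappa\in\RR$ and put
\[
\lambda(y)=\re y+\kappa\im y,\qquad v=i-\kappa,\qquad\Omega=\{\tau\in\CC\mid\lambda(\tau)>0\}.
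\]
Then $\lambda(v)=0$ and
\begin{equation}\label{eq:lambda}
|\lambda(y)|\leq|v||y|,\qquad\im(v/\tau)=\lambda(\tau)/|\tau|^2,\qquad\im(y/v)=-\lambda(y)/|v|^2.
\end{equation}
For $\tau\in\Omega$ let $\|\tau\|=2+|\tau|+1/\lambda(\tau)$. Let $R$ be the ring of holomorphic functions on $\Omega$ that are bounded by a power of $\|\tau\|$. It is an integral domain containing $\Lambda=\CC[\tau,\tau^{-1}]$.

Let $\Sigma$ and $\Sigma'$ be the sets of $(y,\tau)\in\CC\times\Omega$ for which $\lambda(y)$ lies in $(0,1)$ and in $(0,1+\lambda(\tau))$, respectively. In each case let $\delta$ be the distance from $\lambda(y)$ to the ends of the interval. A holomorphic function $u$ on $\Sigma$ or $\Sigma'$ is called {\bf tempered} if, for some $M$,
\begin{equation}\label{eq:temp}
|u(y,\tau)|\leq(\|\tau\|+|y|+1/\delta)^M\exp\big(-\|\tau\|^{-M}(\im y)_+\big).
\end{equation}
We often omit $\tau$ from the notation. We will use the elementary bound
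\begin{equation}\label{eq:kernel}
|1-\ee(\zeta)|^{-1}\leq\mathrm{const}\cdot\big(1+\operatorname{dist}(\zeta,\ZZ)^{-1}\big)\,e^{-2\pi(-\im\zeta)_+}.
\end{equation}
Let $\cU$ be the $\Lambda$-module with basis $y^jf(\ee(y))^s$, where $j\geq0$ and $s\geq1$. It is stable under $\partial_y$. Since $f(\ee(y))=-1/(1-\ee(-y))$, its elements are tempered on $\Sigma$ by Eq.~\eqref{eq:kernel}.

\begin{lemma}\label{lem:S}
Let $u$ be tempered on $\Sigma$. For $(y,\tau)\in\Sigma'$, choose $\theta\in(0,1)$ with $\theta<\lambda(y)<\theta+\lambda(\tau)$ and put
\[
(Su)(y)=\frac1\tau\int_{\theta+v\RR}\frac{u(w)\,dw}{1-\ee((w-y)/\tau)},
\]
the line being oriented upwards. Then $Su$ is independent of $\theta$ and tempered on $\Sigma'$, and
\[
(Su)(y)-(Su)(y+\tau)=u(y)\quad\text{on }\Sigma.
\]
If $u\in\cU$, then $\partial_ySu=S\partial_yu$.
\end{lemma}

\begin{proof}
The function $u$ decays exponentially at the upper end of the line. By Eqs.~\eqref{eq:lambda} and~\eqref{eq:kernel}, the kernel does so at the lower end. Thus the integral is holomorphic in $(y,\tau)$, and it is independent of $\theta$ by Cauchy's theorem. The integrals for $(Su)(y)$ and $(Su)(y+\tau)$ have the same integrand, and their lines pass to the left and to the right of the pole $w=y$. The residue of the kernel there is $-\tau/2\pi i$, which gives the difference equation. The last claim follows by integration by parts.

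It remains to estimate $Su$. Take $\theta=\lambda(y)/(1+\lambda(\tau))$, so that $\min(\theta,1-\theta)=\delta/(1+\lambda(\tau))$. Parametrize the line by $w=y-\theta\tau+v\rho$ with $\rho\in\RR$. For $\zeta=(w-y)/\tau$, Eq.~\eqref{eq:lambda} gives
\[
\im\zeta=\frac{\lambda(\tau)}{|\tau|^2}\rho,\qquad\operatorname{dist}(\zeta,\ZZ)\geq\frac{\min(\theta,1-\theta)\lambda(\tau)}{|v||\tau|}.
\]
Let $u$ satisfy Eq.~\eqref{eq:temp} with $M\geq3$, and put $\varepsilon=\|\tau\|^{-M}$ and $X=\im y$. Then $\varepsilon|\tau|\leq1$ and $\varepsilon\leq\lambda(\tau)/|\tau|^2$. So for some constant $M'$ the integrand is at most
\[
(\|\tau\|+|y|+1/\delta+|\rho|)^{M'}\exp\big(-\varepsilon[(X+\rho)_++(-\rho)_+]\big).
\]
The bracket is at least $X_+$ and at least $(|\rho|-|X|)_+$, hence at least their average. The integral is therefore bounded by $e^{-\varepsilon X_+/2}$ times a power of $\|\tau\|+|y|+1/\delta$, as required.
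\end{proof}

\subsection{The transformation formula}

The function
\[
a(y)=\sum_{s=1}^df(\ee(y))^sg^{y/\tau}b_sg^{-y/\tau-1}
\]
has coordinates in $\cU$, and $1+a(y)=g^{y/\tau}G(\ee(y))g^{-y/\tau-1}$. Applying $S$ to each coordinate, define
\[
\Psi_0=1,\qquad\Psi_k=S\big(a(y)\Psi_{k-1}(y+\tau)\big),\qquad\Psi=\sum_{k=0}^r\Psi_k,\qquad\Phi(y)=g^{-y/\tau}\Psi(y).
\]
By Lemma~\ref{lem:S} and induction, $\Psi_k$ takes values in $\cN_k$ and is tempered on $\Sigma'$ for $k\geq1$. Moreover $\Psi(y)=(1+a(y))\Psi(y+\tau)$ on $\Sigma$, that is,
\begin{equation}\label{eq:Phi}
\Phi(y)=G(\ee(y))\Phi(y+\tau).
\end{equation}
This equation extends $\Phi$ to a meromorphic function of $y\in\CC$. Its values are invertible, since they have constant term $1$. We will also need the $\Lambda$-module
\[
\cE=\Lambda+\{(Su)(1)\mid u\in\cU\}+\{(Su)(\tau)\mid u\in\cU\}\subseteq R.
\]

\begin{lemma}\label{lem:sigma}
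There is an automorphism $\sigma$ of the $R$-algebra $R\otimes\cN$ such that $\sigma(g)=g^{1/\tau}$ and, for each $\tau\in\Omega$,
\begin{equation}\label{eq:B}
\Phi(y+1)^{-1}\Phi(y)=\sigma\big(G(\ee(y/\tau))\big).
\end{equation}
For $w\in\cN_k$ we have $\sigma(w)\in R\otimes\cN_{\geq k}$. Its component $\sigma_0(w)$ of depth $k$ has coordinates in $\Lambda$, and its component of depth $k+1$ has coordinates in $\cE$.
\end{lemma}

\begin{proof}
Let $B(y)$ be the left side of Eq.~\eqref{eq:B}. It has period $\tau$ by Eq.~\eqref{eq:Phi}. We have
\begin{align}
B(y)&=\Psi(y+1)^{-1}g^{1/\tau}\Psi(y)&&\text{for }0<\lambda(y)<\lambda(\tau),\notag\\
B(y)&=\Psi(y+1)^{-1}g^{1/\tau}(1+a(y))\Psi(y+\tau)&&\text{for }|\lambda(y)|<\min(1,\lambda(\tau)).\label{eq:B0}
\end{align}
These two strips cover a closed period strip. In that strip the only pole of $B$ is $y=0$, of order at most $d$. Also, $B$ tends to $g^{1/\tau}$ at its upper end and grows at most polynomially at its lower end. As a function of $\tilde z=\ee(y/\tau)$, therefore, $B$ is holomorphic on the Riemann sphere except for a pole of order at most $d$ at $\tilde z=1$. Hence
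\[
B(y)=g^{1/\tau}+\sum_{s=1}^df(\tilde z)^s\,\tilde b_s(\tau)
\]
for unique $\tilde b_s(\tau)\in\cN$.

The Laurent expansion of $f(\tilde z)^s$ at $y=0$ has coefficients in $\Lambda$ and begins with $(-\tau/2\pi iy)^s$. So each $\tilde b_s$ is a $\Lambda$-linear combination of the coefficients of the principal part of $B$. By Eq.~\eqref{eq:B0}, this is the principal part of
\[
\Psi(y+1)^{-1}g^{1/\tau}a(y)\Psi(y+\tau).
\]
The Taylor coefficients of $\Psi$ at $1$ and at $\tau$ have coordinates in $R$ by Cauchy's estimates. Those of $\Psi_1=Sa$ have coordinates in $\cE$ by the last claim of Lemma~\ref{lem:S}. Thus $\tilde b_s\in R\otimes\cN_{\geq1}$, and its components of depth one and two have coordinates in $\Lambda$ and in $\cE$, respectively.

Define the endomorphism $\sigma$ by $\sigma(b_0)=g^{1/\tau}-1$ and $\sigma(b_s)=\tilde b_s$. The claims about components follow. Modulo words of length at least two, $B$ has the same principal part as $\sum_sf(\ee(y))^sb_s$. So the linear part of $\sigma$ is triangular, with diagonal entries $\tau^{-1},\tau^{-1},\tau^{-2},\dots,\tau^{-d}$. These are units of $R$, and hence $\sigma$ is an automorphism.
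\end{proof}

\begin{theorem}\label{thm:mod}
For $\tau\in\Omega\cap\HH$ we have the identity of meromorphic functions
\[
Z\big(\ee(y),\ee(\tau)\big)\,g^{-y/\tau}=\Phi(y)\,\sigma\Big(Z\big(\ee((y-1)/\tau),\ee(-1/\tau)\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $Y(y)$ be the left side. Put $T=\Phi^{-1}Y$, $\tilde z=\ee(y/\tau)$ and $\tilde q=\ee(-1/\tau)$. By Eq.~\eqref{eq:Zshift}, $Y$ also satisfies Eq.~\eqref{eq:Phi}, so $T$ has period $\tau$. In the period strip $\frac12\leq\lambda(y)\leq\frac12+\lambda(\tau)$ we have
\[
T(y)=\Psi(y)^{-1}g^{y/\tau}Z(\ee(y),\ee(\tau))g^{-y/\tau}\longrightarrow1\quad\text{as }\im y\to+\infty.
\]
Thus $T$ is a holomorphic function of $\tilde z$ near $\tilde z=0$, with value $1$ there. In particular $T(y-n)=1+O(|\tilde q|^n)$ as $n\to\infty$.

Since $Y(y+1)=Y(y)g^{-1/\tau}$, Lemma~\ref{lem:sigma} gives $T(y+1)=\sigma(G(\tilde z))T(y)g^{-1/\tau}$. By iteration,
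\[
T(y)=\sigma\big(G(\tilde z\tilde q)\cdots G(\tilde z\tilde q^n)g^{-n}\big)\cdot g^{n/\tau}T(y-n)g^{-n/\tau}.
\]
The second factor tends to $1$, because $g^{\pm n/\tau}$ is a polynomial in $n$. Hence $T=\sigma(Z(\tilde z\tilde q,\tilde q))$ by Eq.~\eqref{eq:Z}, as desired.
\end{proof}

\section{Free Rota--Baxter algebras of $q$-series}\label{sec:main}

We now pass from two variables to one. Let $\ev_c$ be the substitution $x_n\mapsto f(cq^{n+1})$ of Eq.~\eqref{eq:ev}, with $t$ left fixed.

\begin{theorem}\label{thm:main}
Let $\bfk$ be a field of characteristic zero and let $c\in\bfk$.
\begin{enumerate}[(a)]
\item Suppose that $c\neq0$, $c^2\neq1$ and $c^3\neq1$. Then the series $\ev_c(M_\alpha(t))$, for all weak compositions $\alpha$, are linearly independent over $\bfk(q)$, and
\[
\ev_c\circ\varphi:\sha(x)\longrightarrow\bfk[[q]][t]
\]
is an embedding of the free unitary Rota--Baxter algebra on one generator. In particular, the operator $\ev_c(\overline M_\alpha)\mapsto\ev_c(\overline M_{(0,\alpha)})$ is well defined and makes $\ev_c(\overline{\LQ})\subseteq\bfk[[q]]$ the free nonunitary Rota--Baxter algebra on $cq/(1-cq)$.
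\item If $c\in\{0,1,-1\}$, then $\ev_c$ is not injective on $\overline{\LQ}$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{ss:proof}, after some preparation.

\subsection{Transfer of linear relations}

The first lemma allows us to compare coefficients in a $q$-expansion even when they depend on $\tau$.

\begin{lemma}\label{lem:sep}
Let $\Pi$ be a closed half-plane, and let $w(\rho)$, $\rho\in\RR$, be an affine parametrization of its boundary. Let $\phi_1,\dots,\phi_m$ be holomorphic near $\Pi$ and of polynomial growth on $\Pi$. Let $H_i=\sum_\nu h_{i,\nu}u^\nu$, $1\leq i\leq m$, be convergent power series in $u=(u_1,\dots,u_p)$. Let $u_j(\rho)$ be functions with $|u_j(\rho)|=C_je^{-\omega_j\rho}$, where $C_j,\omega_j>0$ and the $\omega_j$ are linearly independent over $\QQ$. If
\[
\sum_i\phi_i(w(\rho))H_i(u(\rho))=0\quad\text{for all large }\rho,
\]
then $\sum_ih_{i,\nu}\phi_i=0$ on $\Pi$ for every $\nu$.
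\end{lemma}

\begin{proof}
The numbers $\nu\cdot\omega$ are distinct, and only finitely many lie below any bound. Suppose that $\phi=\sum_ih_{i,\nu}\phi_i$ is nonzero, with $\nu\cdot\omega$ least. Dividing the relation by $u(\rho)^\nu$ gives $\phi(w(\rho))=O(e^{-\varepsilon\rho})$ as $\rho\to+\infty$, for some $\varepsilon>0$. For $w_0\notin\Pi$ and large $M$, the function $\psi=\phi/(w-w_0)^M$ is bounded on $\Pi$, and
\[
\int_\RR\frac{\log|\psi(w(\rho))|}{1+\rho^2}\,d\rho=-\infty.
\]
But this integral is finite for every nonzero bounded holomorphic function on a half-plane~\cite[Chapter~II]{Ga}, a contradiction.
\end{proof}

Let $c=\ee(\gamma)\in\CC\setminus\{0,1\}$. If $|c|=1$, we take $\kappa=0$ and $0<\gamma<1$. Otherwise $\im\gamma\neq0$, and we choose $\kappa$ so that $\lambda(\gamma)$ is an irrational number in $(0,1)$. In both cases $\Phi(\gamma)$ is a unit of $R\otimes\cN$. The number $\lambda(\gamma)$ is rational only when $c$ is a root of unity. Define the convergent power series
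\[
\tilde Z=\begin{cases}Z(u_1,u_2),&\text{if $c$ is not a root of unity},\\ Z(u^{N(1-\gamma)},u^N),&\text{if $c$ is a root of unity of order $N$}.\end{cases}
\]
Let $V\subseteq\cN$ be the right $\cN_0$-module generated by the Taylor coefficients of $Z(c,q)$ at $q=0$. Let $\tilde V\subseteq\cN$ be the one generated by the Taylor coefficients of $\tilde Z$. Our aim is to show that $\tilde V=\cN$.

\begin{lemma}\label{lem:transfer}
Put $q=\ee(\tau)$. Let $\chi$ be a linear form on $\cN$ with coefficients in $R[q]$, and consider the conditions
\begin{enumerate}[(i)]
\item $\chi(Z(c,q)\eta)=0$ on $\Omega\cap\HH$ for all $\eta\in\cN_0$;
\item $\chi(\Phi(\gamma)\sigma(\tilde V))=0$;
\item $\chi(V)=0$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent. If the coefficients of $\chi$ lie in $R$, then all three are equivalent. Consequently $F\otimes V=\Phi(\gamma)\sigma(F\otimes\tilde V)$, where $F$ is the fraction field of $R$.
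\end{lemma}

\begin{proof}
The map $\eta\mapsto g^{-\gamma/\tau}\sigma(\eta)$ is an $R$-linear automorphism of $R\otimes\cN_0$. So by Theorem~\ref{thm:mod}, condition (i) says that
\[
\chi\Big(\Phi(\gamma)\,\sigma\big(Z(\ee((\gamma-1)w),\ee(-w))\,\eta\big)\Big)=0\quad\text{for all }\eta\in\cN_0,\qquad w=1/\tau.
\]
On the half-plane $\im(vw)\geq1$ we have $|\tau|\leq|v|$ and $\lambda(\tau)\geq|w|^{-2}$. So the elements of $R[q]$ have polynomial growth in $w$ there. On its boundary $w=1+\rho/v$, we have $\tau\in\HH$ for $\rho>0$, and Eq.~\eqref{eq:lambda} gives
\[
|\ee((\gamma-1)w)|=\mathrm{const}\cdot e^{-2\pi(1-\lambda(\gamma))\rho/|v|^2},\qquad|\ee(-w)|=e^{-2\pi\rho/|v|^2}.
\]
We apply Lemma~\ref{lem:sep} with these two functions as $u_1,u_2$, or with $u=\ee(-w/N)$ if $c$ has order $N$. This shows that (i) implies (ii). Conversely, (ii) gives (i) on an open set where the Taylor series converges, and hence on $\Omega\cap\HH$ by analytic continuation.

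For coefficients in $R$, the equivalence of (i) and (iii) follows in the same way. Here we use the half-plane $\lambda(\tau)\geq1$, on whose boundary $\tau=1+v\rho$ we have $|q|=e^{-2\pi\rho}$. Finally, the two $F$-spaces in the statement are equal because they have the same annihilator.
\end{proof}

\subsection{Roots of unity}

When $c$ is a root of unity, both sides of the transformation formula involve series in a single variable, and Corollary~\ref{cor:two} does not apply. The next two lemmas replace it. They show that the values of the functions $Su$ at $\gamma$ are independent of their values at $1$ and $\tau$.

\begin{lemma}\label{lem:arith}
Let $N\geq4$, let $h$ be prime to $N$, and let $Q\in\Lambda[X,Y]$. Suppose that
\[
\sum_{\substack{m,n\in\ZZ,\ mn=M\\ n\equiv h\ (\mathrm{mod}\ N)}}Q(m,n)=0
\]
for every positive integer $M$ not divisible by $N$. Then $Q=0$.
\end{lemma}

\begin{proof}
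Changing the signs of $m$ and $n$ if necessary, we may assume that $0<h<N/2$. Let $\mu\in\{1,2\}$. The only integer $n\equiv h\pmod N$ that divides $\mu h$ is $h$. Indeed, the only other candidate is $h-N$. As $N-h>h$, this would require $N-h=2h$, and so $N=3$.

Write $Q=\sum Q_{ij}X^iY^j$ and take $M=\mu hpp'$, where $p\neq p'$ are primes congruent to $1$ modulo $N$. The hypothesis becomes
\[
\sum_{i,j}Q_{ij}\,\mu^ih^j(p^i+p^j)(p'^{\,i}+p'^{\,j})=0.
\]
There are infinitely many such primes, so this is a polynomial identity in $p$ and $p'$. For $i\neq j$, the coefficient of $p^ip'^{\,j}$ gives $\mu^ih^jQ_{ij}+\mu^jh^iQ_{ji}=0$. The cases $\mu=1$ and $\mu=2$ together force $Q_{ij}=0$. The remaining terms then give $Q_{ii}=0$.
\end{proof}

\begin{lemma}\label{lem:depth1}
Let $\kappa=0$, and let $\gamma\in(0,1)$ be a rational number with denominator $N\geq4$ in lowest terms. If $u\in\cU$ and $(Su)(\gamma)\in\cE$, then $u=0$.
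\end{lemma}

\begin{proof}
For $u\in\cU$, $\xi\in\{0,\gamma,1\}$ and $\pm\re\tau>0$, put
\[
S^\pm_\xi u=\frac1\tau\int_{\theta+i\RR}\frac{u(w)\,dw}{1-\ee(\pm(w-\xi)/\tau)},
\]
where $0<\theta<1$ and $0<|\theta-\xi|<|\re\tau|$, with $\theta<\gamma$ if $\xi=\gamma$. Then $S^+_0u$, $S^+_\gamma u$ and $S^+_1u$ are the values of $Su$ at $\tau$, $\gamma$ and $1$. Also $(S^-_\xi u)(-\tau)=-(S^+_\xi u^*)(\tau)$, where $u^*(y,\tau)=u(y,-\tau)$. Thus $\tau\mapsto(S_\xi^-u)(-\tau)$ belongs to $R$.

For integers $m$ and $l$, define
\[
Q_u(m,l)=\frac{2\pi i}\tau\Res_{y=0}\,u(y+l)\,\ee(-my/\tau).
\]
This is a polynomial in $m$ and $l$ over $\Lambda$. For $u=y^jf(\ee(y))^s$ it has degree $j$ in $l$, and the coefficient of $l^j$ has degree exactly $s-1$ in $m$. Hence the $\Lambda$-linear map $u\mapsto Q_u$ is injective.

Now let $\tau\in\HH$. We close the contour to the right for $S^+_\xi$ and to the left for $S^-_\xi$. By Eq.~\eqref{eq:kernel}, at a fixed distance from its poles the integrand is
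\[
O\Big(|w|^M\exp\big(-2\pi[(\im w)_++(\mp\im(w/\tau))_+]\big)\Big)
\]
for large $|w|$. The bracket is positive on every ray of the closed half-plane $\pm\re w\geq0$, so it is at least $\varepsilon|w|$ there. The poles lie in $\ZZ\cup(\xi+\tau\ZZ)$, so there are arbitrarily large semicircles at a fixed distance from them. The residue theorem therefore applies. The pole $w=\xi$, if it is enclosed, contributes an element of $\Lambda$. At the other enclosed integers $l$ we expand the kernel as $-\sum_{\pm m>0}\ee(-m(w-\xi)/\tau)$. Writing $\tilde q^{\,\omega}=\ee(-\omega/\tau)$, we obtain
\begin{equation}\label{eq:res}
S^\pm_\xi u\equiv\sum_{n\geq1}u(\xi+n\tau)\ \pm\sum_{\pm m>0,\ \pm(l-\xi)>0}Q_u(m,l)\,\tilde q^{\,m(l-\xi)}\pmod\Lambda.
\end{equation}
For either sign, the right side is holomorphic on all of $\HH$.

Suppose that $(Su)(\gamma)\in\cE$, and put $u_\gamma=u$. Then $\sum_\xi S^+_\xi u_\xi\in\Lambda$ for some $u_0,u_1\in\cU$. By Eq.~\eqref{eq:res} with the upper sign, this is an identity of series in the first quadrant, and so it holds on $\HH$. Comparing it with Eq.~\eqref{eq:res} for the lower sign, we find that in the second quadrant
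\[
\sum_\xi S^-_\xi u_\xi+\sum_\xi\ \sum_{m(l-\xi)>0}Q_{u_\xi}(m,l)\,\tilde q^{\,m(l-\xi)}\in\Lambda.
\]
The first sum has polynomial growth in $w=-1/\tau$ on the half-plane $\re w\geq1$. The second is a finite $\Lambda$-linear combination of convergent power series in $\tilde q^{1/N}=\ee(w/N)$. By Lemma~\ref{lem:sep}, applied on the line $w=1+i\rho$, the coefficient of $\tilde q^{M/N}$ vanishes for every $M>0$.

If $N\nmid M$, only $\xi=\gamma$ contributes to this coefficient. Lemma~\ref{lem:arith}, with $n=N(l-\gamma)$ and $h=-N\gamma$, now gives $Q_u=0$. Hence $u=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{prop}\label{prop:full}
If $c\in\CC$ satisfies $c\neq0$, $c^2\neq1$ and $c^3\neq1$, then $\tilde V=\cN$.
\end{prop}

\begin{proof}
Suppose first that $c$ is not a root of unity. The series $Z(u_1,u_2)$ and $Z(qz,q)$ have the same nonzero Taylor coefficients. So a linear form that vanishes on $\tilde V$ annihilates $Z(qz,q)g^t$. It is zero by Eq.~\eqref{eq:gen} and Corollary~\ref{cor:two}.

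Now let $c$ have order $N\geq4$. The bijection $w\mapsto\Phi(\gamma)\sigma(w)$ preserves each space $F\otimes\cN_{\geq k}$. By Lemma~\ref{lem:transfer}, the two statements
\begin{equation}\label{eq:ind}
V+\cN_{\geq k}=\cN\qquad\text{and}\qquad\tilde V+\cN_{\geq k}=\cN
\end{equation}
are therefore equivalent. We prove them by induction on $k$. The case $k=r+1$ is the proposition, and the case $k=1$ holds because $Z\equiv1$ modulo $\cN_{\geq1}$.

Assume Eq.~\eqref{eq:ind} for some $k\geq1$, and let $\chi:\cN\to\CC$ be a linear form vanishing on $V+\cN_{\geq k+1}$. We must show that $\chi=0$. By the induction hypothesis, it suffices to show that $\chi(\cN_k)=0$.

Let $w\in\cN_{k-1}$, and choose $w'\in\cN_{\geq k}$ with $w+w'\in\tilde V$. By Lemma~\ref{lem:transfer},
\[
0=\chi\big(\Phi(\gamma)\sigma(w+w')\big)=\chi\big(g^{-\gamma/\tau}\sigma(w+w')\big)+\chi\big(g^{-\gamma/\tau}\Psi_1(\gamma)\sigma_0(w)\big),
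\]
since all other terms have depth greater than $k$. The first term on the right lies in $\cE$ by Lemma~\ref{lem:sigma}. The second equals $(Su)(\gamma)$, where
\[
u(y)=\chi\big(g^{-\gamma/\tau}a(y)\sigma_0(w)\big)\in\cU.
\]
By Lemma~\ref{lem:depth1}, $u=0$. Taking the coefficient of $f(\ee(y))^s$, we get
\[
\chi\big(g^{(y-\gamma)/\tau}\,b_s\,g^{-y/\tau-1}\sigma_0(w)\big)=0\quad\text{for all }y\in\CC,\ \tau\in\Omega,\ w\in\cN_{k-1},\ 1\leq s\leq d.
\]
Fix $\tau$. Since $\sigma$ is an automorphism preserving the depth filtration, $w\mapsto g^{-y/\tau-1}\sigma_0(w)$ maps $\cN_{k-1}$ onto itself for each $y$. Hence $\chi(g^{(y-\gamma)/\tau}b_s\cN_{k-1})=0$ for all $y$. The elements $g^{(y-\gamma)/\tau}$ span $\cN_0$, and $\cN_k=\sum_s\cN_0b_s\cN_{k-1}$. So $\chi(\cN_k)=0$, completing the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The first claim says that the series $q^j\ev_c(M_\alpha(t))$, $j\geq0$, are linearly independent over $\bfk$. Their coefficients lie in $\QQ(c)$, which embeds in $\CC$, and linear independence is unaffected by field extension. So we may assume that $\bfk=\CC$.

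Let $\chi$ be a linear form on $\cN$ with coefficients in $\CC[q]$ such that $\chi(Z(c,q)g^t)=0$. Then condition (i) of Lemma~\ref{lem:transfer} holds, and hence so does (ii). Since $\tilde V=\cN$ by Proposition~\ref{prop:full}, and since $\Phi(\gamma)$ and $\sigma$ are invertible, we get $\chi=0$. Thus the coordinates of $Z(c,q)g^t$ are linearly independent over $\CC(q)$. By Eq.~\eqref{eq:Zshift},
\begin{equation}\label{eq:shift2}
Z(c,q)g^t=G(c)Z(cq,q)g^{t-1}=G(c)G(cq)Z(cq^2,q)g^{t-2},
\end{equation}
where $G(c)$ and $G(cq)$ are units of $\CC(q)\otimes\cN$. So the coordinates of $Z(cq^2,q)g^t$ are also linearly independent over $\CC(q)$. By Eq.~\eqref{eq:gen} these are the series $\ev_c(M_\alpha(t))$. As $d$ and $r$ are arbitrary, the first claim follows.

The powers of $\ev_c(x_0)=f(cq)$ lie in $\bfk(q)$ and are linearly independent over $\bfk$. Hence $\ev_c\circ\varphi$ sends the standard basis of $\sha(x)$ to a linearly independent family. The last claim follows by restriction to $\sha(x)^0$.

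(b) The case $c=0$ is clear. For $j\geq1$ there is a polynomial $p_j\in\ZZ[x]$ of degree $j$, with $p_j(0)=0$ and $p_j'(0)=1$, such that
\begin{equation}\label{eq:pj}
p_j(f(z))=\sum_{m\geq1}m^{j-1}z^m.
\end{equation}
The power sums $\sum_{n\geq0}x_n^s=\overline M_{(s)}+\overline M_{(0,s)}$ are algebraically independent. Hence so are the three elements $\sum_{n\geq0}p_j(x_n)$ of $\overline{\LQ}$ with $j=4,6,8$. Their images are
\[
g_j(q)=\sum_{m,n\geq1}m^{j-1}q^{mn}\quad\text{for }c=1,\qquad 2^jg_j(q^2)-g_j(q)\quad\text{for }c=-1.
\]
Up to additive constants, these are modular forms for $\Gamma_0(2)$. The ring of such forms is generated by two elements, of weights $2$ and $4$. So the three images satisfy a nontrivial polynomial relation over $\CC$, and hence over $\QQ$. It has no constant term, since they vanish at $q=0$. This gives a nonzero element of the kernel.
\end{proof}

\begin{remark}
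The hypothesis $c^3\neq1$ is needed only for Lemma~\ref{lem:arith}. That lemma is false for $N=3$, as $Q=X^2-Y^2$ shows. We do not know whether $\ev_c$ is injective on $\overline{\LQ}$ when $c$ is a primitive cube root of unity.
\end{remark}

\subsection{Application to twisted $q$-multiple zeta values}

For a left weak composition $\alpha=(\alpha_1,\dots,\alpha_m)$, define the {\bf twisted $q$-MZV}
\[
\zeta_{q,c}(\alpha)=\sum_{1\leq n_1<\dots<n_m}\ \prod_{i=1}^m\Big(\frac{cq^{n_i}}{1-cq^{n_i}}\Big)^{\alpha_i}.
\]
These series multiply by the quasi-shuffle rule. For $c=1$ they are the $q$-MZVs of~\cite[Section~5.2]{GYZ}, up to powers of $1-q$, and they satisfy further relations such as $\zeta_{q,1}(0,1)=\zeta_{q,1}(2)$.

\begin{coro}
Let $\bfk$ be a field of characteristic zero, and let $c\in\bfk$ satisfy $c\neq0$, $c^2\neq1$ and $c^3\neq1$.
\begin{enumerate}[(a)]
\item The series $\zeta_{q,c}(\alpha)$ are linearly independent over $\bfk(q)$. Thus every polynomial relation among them over $\bfk(q)$ follows from the quasi-shuffle rule.
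\item The product $\prod_{n\geq1}(1-cq^n)$ satisfies no nonzero algebraic differential equation over $\bfk(q)$.
\end{enumerate}
\end{coro}

\begin{proof}
By Eq.~\eqref{eq:gen}, the $\zeta_{q,c}(\alpha)$ are coordinates of $Z(cq,q)g^t$. So (a) follows from Eq.~\eqref{eq:shift2} as in the preceding proof.

For $j\geq1$, the series $H_j=\sum_{n\geq1}n^jp_j(x_n)$ lies in $\LQ$ by Eq.~\eqref{eq:Mt}. The matrix $(\partial H_j/\partial x_n)_{1\leq j,n\leq m}$ equals $(n^j)$ at the origin, so it is nonsingular for every $m$. Hence the $H_j$ are algebraically independent. By (a), their images under $x_n\mapsto f(cq^n)$ are algebraically independent over $\bfk(q)$. By Eq.~\eqref{eq:pj}, these images are
\[
-\Big(q\frac d{dq}\Big)^j\log\prod_{n\geq1}(1-cq^n),\qquad j\geq1.
\]
So the product generates a differential field of infinite transcendence degree over $\bfk(q)$, which proves (b).
\end{proof}

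\end{document}
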